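# Algebraic relations in small and grand orbits of polynomials, in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt classified the plane curves containing infinitely many points of the small orbit of a non-preperiodic point of a non-exceptional polynomial over a number field. We prove the classification for subvarieties of every dimension, over $\mathbb C$. We also remove all arithmetic hypotheses from his theorem on grand orbits. We extend that theorem to every dimension unless the orbit is conjugate to a sequence of algebraic integers, and in that case we extend it to points whose coordinates have comparable heights.

## 1. Introduction

Throughout, $f\in\mathbb C[X]$ has degree $d\ge2$ and is *non-exceptional*: it is not affinely conjugate to $X^d$ or to plus or minus a Chebyshev polynomial. The point $\alpha\in\mathbb C$ is not preperiodic. We write $f^n$ for iterates and $F=(f,\dots,f)$.

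Call $x,y$ *related* if $f^a(x)=f^b(y)$ for some $a,b\ge0$. They *merge* if one can take $a=b$. The *grand orbit* $\mathcal G$ consists of the points related to $\alpha$. The *small orbit* $\mathcal S$ consists of the points that merge with $\alpha$. Both are infinite.

### Previous results

Let $f,\alpha$ be algebraic, and let $C\subset\mathbb A^2$ be an irreducible curve that is not *fibral* (horizontal or vertical). Schmidt [Sch, Theorems 1 and 2] proved:

1. If $C\cap\mathcal S^2$ is infinite, the coordinate functions on $C$ merge.
2. If $C\cap\mathcal G^2$ is infinite, they are related, provided $f^n(\alpha)\to\infty$ at a finite place of good reduction that is coprime to $d$.

To my knowledge these remain the best results on the problem. Ghioca, Nguyen and Ye [GNY] treat all dimensions, but only for points whose canonical height tends to zero. On $\mathcal S$ that height is a positive constant. Recent work of Saleh [Sa] and Saleh–Yap [SY] extends Schmidt's functional transcendence results, and [SY] determines the degree growth of curves under iteration.

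### New results

Put $x_0=\alpha$. An irreducible variety $V\subset\mathbb A^m$ is *special* if, for some $B\subset\{1,\dots,m\}$, it is a component of a system
$$f^{a_j}(x_j)=f^{b_j}(x_{i(j)})\qquad(j\in\{1,\dots,m\}\setminus B),$$
with $i(j)\in B\cup\{0\}$.

**Theorem A.** *For every $m$ and every irreducible $V\subset\mathbb A^m_{\mathbb C}$, the set $V\cap\mathcal S^m$ is Zariski dense in $V$ if and only if $V$ is special with all $a_j=b_j$.*

**Theorem B.** *An irreducible non-fibral curve $C\subset\mathbb A^2_{\mathbb C}$ contains infinitely many points of $\mathcal G^2$ if and only if $f^a(x_1)=f^b(x_2)$ on $C$ for some $a,b\ge0$.*

Both follow from a more general statement. Define the *level* of $\beta\in\mathcal G$ by $\ell(\beta)=b-a$, where $f^a(\beta)=f^b(\alpha)$. It is well defined because $\alpha$ is not preperiodic. Points of equal level merge. Put $\ell^+=\max(\ell,0)$.

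A set $\Sigma\subset\mathcal G^m$ is *balanced* if the differences $\ell^+(\beta_i)-\ell^+(\beta_j)$ are bounded for $\beta\in\Sigma$. Examples are $\mathcal S^m$ and the whole grand orbit of $(\alpha,\dots,\alpha)$ under $F$.

The pair $(f,\alpha)$ is *integral* if, in some affine coordinate, all $f^n(\alpha)$ are algebraic integers.

**Theorem C.** *Let $\Sigma\subset\mathcal G^m$. Suppose that $\Sigma$ is balanced, or that $(f,\alpha)$ is not integral. Then every irreducible component of the Zariski closure of $\Sigma$ is special.*

I do not settle the remaining case, that of components of dimension at least two for unbalanced sets and integral pairs.

At finite places the proof combines local Galois theory with a new geometric theorem on hypersurfaces (§§3–4). At archimedean places it shows that Galois orbits cannot lie in thin real-analytic sets (§§5–7), which requires no lower bound for their size. Transcendental data are treated in §8.

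## 2. Preliminaries and reduction

After conjugation, $f$ is monic and has no term of degree $d-1$. Let $\Phi=X+O(1/X)$ be its Böttcher series, so that $\Phi\circ f=\Phi^d$. Put
$$\Psi=\Phi^{-1},\qquad T_\theta(X)=\Psi(\theta\Phi(X))\quad(\theta\in\mathbb C^*).$$
Then $T_\theta\circ T_\eta=T_{\theta\eta}$ and $f\circ T_\theta=T_{\theta^d}\circ f$.

Let $G=\lim d^{-n}\log^+|f^n|$ and $\Lambda_r=\{G=r\}\subset\mathbb C$. For large $r$, $\Lambda_r$ is the analytic Jordan curve $|\Phi|=e^r$. Let $\mu$ be the equilibrium measure. It has no atoms, and its support is the Julia set $\mathcal J$.

If $f,\alpha$ are defined over a number field $K$, then $\Phi,\Psi$ have coefficients in $K$ and converge near infinity at every place $v$. The local Green functions $G_v$ and the canonical height $\hat h=h+O(1)$ satisfy
$$G_v(\beta)=d^{\ell(\beta)}G_v(\alpha),\qquad \hat h(\beta)=d^{\ell(\beta)}\hat h(\alpha)>0\qquad(\beta\in\mathcal G).$$
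In particular $\alpha$ *escapes* at some place $v$, meaning that $G_v(\alpha)>0$. See [FG] for these facts. Galois conjugation over $K$ preserves $\mathcal G$ and $\ell$.

A *circuit* is an irreducible hypersurface $H=\{P=0\}\subset\mathbb A^k$ whose equation involves every variable. Equivalently, its coordinate functions are minimally algebraically dependent. We use three known theorems.

* **(BB)** [BB] The series $\Phi$ satisfies no algebraic differential equation over $\mathbb C(X)$. In particular $X,\Phi,\Phi'$ are algebraically independent.
* **(GNY)** [GNY, Theorem 1.1] Let $f$ and a circuit $H\subset\mathbb A^k$, $k\ge2$, be defined over $\overline{\mathbb Q}$. If $H$ contains a Zariski dense sequence whose canonical heights tend to $0$, then $k=2$ and $H$ is $F$-preperiodic.
* **(Sch)** [Sch, Propositions 5.8 and 6.10] For $r$ large in terms of $f$, an irreducible non-fibral complex curve meeting $\Lambda_r^2$ in an infinite set contains the graph, near infinity, of some $T_\theta$.

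We shall prove the following.

**Proposition 2.1.** *Let $H\subset\mathbb A^k$ be a circuit with $k\ge2$, and let $\Sigma\subset H\cap\mathcal G^k$ be Zariski dense in $H$. If $\Sigma$ is balanced or $(f,\alpha)$ is not integral, then two coordinate functions on $H$ are related. In particular $k=2$.*

*Deduction of the theorems.* Let $V$ be a component as in Theorem C. Choose a transcendence basis $(x_i)_{i\in B}$ among its coordinate functions. Each other $x_j$ belongs to a minimal dependent subset of $\{x_j\}\cup\{x_i:i\in B\}$.

If this subset is $\{x_j\}$, then $x_j$ is a constant in $\mathcal G$. Otherwise, Proposition 2.1 applied to the corresponding projection shows that $x_j$ is related to some $x_i$ with $i\in B$. The resulting system is finite and flat over $\mathbb A^B$, so $V$ is one of its components. This proves Theorem C.

Comparing levels gives $a_j=b_j$ in Theorem A. The "if" parts of Theorems A and B hold because a special variety maps finitely onto $\mathbb A^B$.

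For Theorem B it remains to consider algebraic $f,\alpha$. On a circuit over $\overline{\mathbb Q}$ with $k\geq2$, outside a proper closed subset, we have $h(\beta_i)\ll1+\max_{j\ne i}h(\beta_j)$. For points of $\mathcal G^k$ this gives
$$\ell^+(\beta_i)\le\max_{j\ne i}\ell^+(\beta_j)+O(1).\tag{1}$$
Hence $C\cap\mathcal G^2$ is balanced, and Theorem C applies. ∎

**Lemma 2.2** (cf. [Sch, Lemma 2.1]). *If an irreducible preperiodic plane curve contains a point $\beta\in\mathcal G^2$, its coordinate functions are related. They merge if $\ell(\beta_1)=\ell(\beta_2)$.*

*Proof.* Suppose $f^a(\beta_1)=f^b(\beta_2)$. A periodic image of the curve contains infinitely many iterates of $\beta$. They all satisfy the same equation, so it holds on that image. ∎

### Setting for §§4, 6 and 7

In these sections $f,\alpha,H$ are defined over a number field $K$, Galois over $\mathbb Q$. Choose a *generic* sequence $\beta_n\in\Sigma$: each proper closed subset of $H$ contains only finitely many terms. We may pass to subsequences. We may also replace $H$ and the sequence by their images under any $(f^{a_1},\dots,f^{a_k})$.

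Fix a non-principal ultrafilter on $\mathbb N$; "almost all $n$" refers to it. Let $\Omega$ be the corresponding ultrapower of $\overline{\mathbb Q}$, an algebraically closed field. Then $\beta=(\beta_n)\in H(\Omega)$ is a generic point of $H$ over $\overline{\mathbb Q}$.

Call an element of $\Omega$ *small* if it is represented by a sequence in $\mathcal G$ whose levels tend to $-\infty$. Small elements are transcendental over $\overline{\mathbb Q}$. Applying (GNY) and Lemma 2.2 to the locus of a minimal dependent subset gives:

$$\text{any algebraically dependent family of small elements contains two related members.}\tag{2}$$

Write $\beta_n=(x_n,y_n)\in\mathbb A^s\times\mathbb A^t$, where the levels in $x_n$ are bounded below and those in $y_n$ tend to $-\infty$. By (2) we may assume $s\ge1$.

Section 4 treats the case where $\alpha$ escapes at a finite place. If it escapes at no finite place, its orbit has bounded denominators. Then the pair is integral, so $\Sigma$ is balanced by hypothesis. After applying an automorphism of $\overline{\mathbb Q}$, we have $G(\alpha)>0$ for the usual absolute value. Along a subsequence, either all levels are bounded above (§6), or they all tend to $+\infty$ with constant differences (§7).

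## 3. Degrees of iterates on hypersurfaces

**Lemma 3.1.** *For each $D$, there are only finitely many $\theta\in\mathbb C^*$ such that $X,T_\theta,T_\theta'$ satisfy a nonzero polynomial relation of degree at most $D$.*

*Proof.* The coefficients of $T_\theta$ are Laurent polynomials in $\theta$. So linear dependence of the monomials of degree at most $D$ in $X,T_\theta,T'_\theta$ is a Zariski closed condition on $\theta$. If it holds infinitely often, there is a nonzero polynomial $R$ with $R(\theta,X,T_\theta,T'_\theta)=0$ identically.

Substitute $\theta=\Phi(Y)/\Phi(X)$. Then $T_\theta(X)=Y$ and $T'_\theta(X)=\theta\Phi'(X)/\Phi'(Y)$. Thus
$$\Phi(Y)/\Phi(X),\quad X,\quad Y,\quad \Phi'(X)/\Phi'(Y)$$
are algebraically dependent. But by (BB), the six functions $X,\Phi(X),\Phi'(X),Y,\Phi(Y),\Phi'(Y)$ are independent. ∎

The next lemma is due to Schmidt for $|\theta|=1$ and to Saleh–Yap in general. Saleh [Sa] reports a gap, since repaired, in the original proof, so we give an independent one. For the connection between Willis's scale function and difference fields, see [CH].

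**Lemma 3.2.** *If $T_\theta$ is algebraic over $\mathbb C(X)$, then $\theta$ is a root of unity.*

*Proof.* All $T_{\theta^n}$, $n\in\mathbb Z$, are algebraic. Substitution of $T_\theta$ for $X$ is an automorphism of the field they generate. Extend it to $g\in\operatorname{Aut}(\overline{\mathbb C(X)}/\mathbb C)$.

This group is totally disconnected and locally compact, with compact open subgroup $U=\operatorname{Gal}(\overline{\mathbb C(X)}/\mathbb C(X))$. Put
$$\delta_n=[\mathbb C(X,T_{\theta^n}):\mathbb C(X)]=[U:U\cap g^nUg^{-n}].$$
By [Wi] and [Mö, Theorem 7.7],
$$\lim_{n\to\infty}\delta_n^{1/n}=\min_W\,[W:W\cap gWg^{-1}],$$
where $W$ ranges over compact open subgroups.

The identity $T_{\theta^{d^j}}\circ f^j=f^j\circ T_\theta$ gives $\delta_{d^j}\le d^j\delta_1$, so the limit is $1$. Hence some $W$ is contained in $g^nWg^{-n}$ for all $n\ge0$. It follows that
$$\delta_n\le[U:U\cap W]\,[W:U\cap W]\qquad(n\ge0).$$
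The same argument applies to $\theta^{-1}$. So the irreducible relation between $X$ and $T_{\theta^n}$ has bounded degree in both variables. By Lemma 3.1, $\{\theta^n\}$ is finite. ∎

When $T_\theta$ is algebraic, let $C_\theta$ be the Zariski closure of its graph. Call these curves *rotation curves*. By Lemma 3.2:

* There are only countably many.
* They are preperiodic, since $F(C_\theta)=C_{\theta^d}$.
* The two coordinate functions on $C_\theta$ have equal degree. Indeed, $\mathbb C(T_{\theta^n}:n\in\mathbb Z)$ is finite over $\mathbb C(X)$ and has an automorphism sending $X$ to $T_\theta$.

The curves in (Sch) are rotation curves.

**Theorem 3.3.** *Let $H\subset\mathbb A^k_{\mathbb C}$ be a circuit with $k\ge2$. If the degrees of $F^n:H\to F^n(H)$ are unbounded, then $k=2$ and $H$ is preperiodic.*

The case $k=2$ is due to Saleh–Yap [SY, Theorem 1.1]. We include a short proof, whose last step follows theirs.

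*Proof for $k\ge3$.* Let $x$ be the generic point of $H$. Let $x'\in H(\overline{\mathbb C(H)})$ satisfy $F^n(x')=F^n(x)$. We show that $x'$ lies in a finite set independent of $n$.

The roots of $f^n(Y)=f^n(X)$ are the $T_\xi(X)$ with $\xi^{d^n}=1$. So we may identify $(x_1,x_1')$ with $(X,T_\xi)$ for such a $\xi$. Write $dx_i'=\lambda_i\,dx_i$ with $\lambda_i\in\mathbb C(x_i,x_i')$. Then $\lambda_1$ corresponds to $T'_\xi$.

Put $P_i=\partial P/\partial X_i$. Up to scaling, the only linear relation among the $dx_i$ is $\sum P_i(x)\,dx_i=0$. The point $x'$ is also generic, and $\sum P_i(x')\lambda_i\,dx_i=0$. Therefore
$$\lambda_1=\lambda_3\,\frac{P_1(x)P_3(x')}{P_3(x)P_1(x')}.\tag{3}$$

Let $E$ be the algebraic closure of $\mathbb C(x_3,\dots,x_k)$. It contains $\lambda_3$ and $x_3',\dots,x_k'$. The point $(x_1,x_2,x_1',x_2')$ lies on a product of two plane curves over $E$, each of degree at most $\deg P$. By (3), the triple $(x_1,x_1',\lambda_1)$ lies in the image of this surface under a rational map of bounded degree. So the triple satisfies a nonzero relation over $E$ whose degree is bounded in terms of $\deg P$.

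Since $x_1$ is transcendental over $E$, the fields $\mathbb C(x_1,x_1')$ and $E$ are linearly disjoint over $\mathbb C$. Hence there is such a relation over $\mathbb C$. By Lemma 3.1, $\xi$ lies in a fixed finite set. Thus $f^{n_0}(x_1')=f^{n_0}(x_1)$ for some $n_0$ independent of $n$. The same holds for every coordinate.

*Proof for $k=2$.* Let $C$ be the smooth projective model of $H$, with coordinate functions $x,y$. Let $\pi_n:C\to C_n$ correspond to the subfield $\mathbb C(f^n(x),f^n(y))$. The poles of $x$ form a union of fibres of $\pi_n$. So at some pole $p$, the ramification indices of $\pi_n$ are unbounded.

Choose a local parameter $z$ at $p$ with $\Phi(x)=z^{-a}$. Local deck transformations of $\pi_n$ preserve $\Phi(x)^{d^n}$, so they are rotations of $z$. Their orders are unbounded.

Suppose $y(p)\ne\infty$. The degree-zero divisor
$$\Delta=\deg(y)(x)_\infty-\deg(x)(y)_\infty$$
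contains $p$ in its support. Let $g$ be the harmonic function with logarithmic singularities prescribed by $\Delta$, which is unique up to a constant. Since $d^n\Delta$ is pulled back from $C_n$, so is $g$.

Rotation invariance now gives $g=c\log|z|+c'$ near $p$, with $c\ne0$. So the meromorphic form $\partial g$ on $C$ is a nonzero multiple of $d\Phi(x)/\Phi(x)$. This makes $\Phi'/\Phi$ algebraic, contrary to (BB).

Hence $y(p)=\infty$. Write $\Phi(y)=cz^{-b}u(z)$ with $u(0)=1$. The same rotations preserve $u$, so $u=1$. Thus $\Psi(z^{-a})$ and $\Psi(cz^{-b})$ are algebraically dependent.

Applying $f$, or replacing $z$ by $z^d$, shows that $\Psi(c^dz^{-bd})$ and $\Psi(cz^{-bd})$ are both algebraic over $\mathbb C(\Psi(z^{-ad}))$. So $T_{c^{d-1}}$ is algebraic, and $c$ is a root of unity. Finally, $F^n(H)$ is the Zariski closure of the germ $(\Psi(z^{-a}),\Psi(c^{d^n}z^{-b}))$, and there are finitely many such germs. ∎

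## 4. Escape at a finite place

Suppose $\alpha$ escapes at a finite place $v$, and embed $\overline{\mathbb Q}$ in $\overline{K_v}$. Local cyclotomic theory enters as in [Sch]. The comparison of conjugates in Step 3 is inspired by [Po].

After applying an iterate, we may write
$$x_{n,i}=\Psi\big(\zeta_{n,i}\,\Phi(f^{\ell_{n,i}}(\alpha))\big),\qquad \ell_{n,i}=\ell(x_{n,i}).$$
Here $\zeta_n=(\zeta_{n,i})_{i\le s}$ has finite order $N_n$ dividing a power of $d$.

**Step 1: bounded orders.** Suppose $N_n$ is bounded along a subsequence. After a further iterate, $x_{n,i}=f^{\ell_{n,i}}(\alpha)$. By genericity, $\ell_{n,i}\to\infty$. By (1), the two largest levels among the coordinates of $\beta_n$ have bounded difference. So one equation $x_i=f^c(x_j)$ with $i\ne j$ holds infinitely often. It therefore holds on $H$, and we are done.

We may now assume that the exponent of some prime $q\mid d$ in $N_n$ tends to infinity.

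**Step 2: conjugates.** The cyclotomic character of $K_v$ has open image in $\prod_{p\mid d}\mathbb Z_p^*$. To see this, note that each projection of the image is infinite, because finite extensions of $K_v$ contain only finitely many roots of unity. Also, a closed subgroup of $\prod_{p\mid d}(1+p^2\mathbb Z_p)$ is the product of its projections.

So there is an integer $M$ such that the local Galois orbit of $\zeta_n$ contains $\zeta_n\langle\zeta_n^M\rangle$. Fix $j\ge1$. For large $n$, some local Galois element $\sigma_{n,j}$ therefore multiplies $\zeta_n$ by an element of exact order $q^j$. Put
$$\beta^{(j)}=(\sigma_{n,j}\beta_n)_n=(x^{(j)},y^{(j)})\in H(\Omega).$$
These are distinct generic points of $H$. Since $\Psi$ commutes with local Galois conjugation, $F^j(x^{(j)})=F^j(x)$, where $x=(x_n)$.

**Step 3: small coordinates.** Choose a maximal pairwise unrelated set $Y$ among all the elements $y_i^{(j)}$. By (2), $Y$ is algebraically independent over $\overline{\mathbb Q}$.

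Choose a finite $Y_0\subset Y$ minimizing the transcendence degree of $x$ over $\overline{\mathbb Q}(Y_0)$. Then $Y\setminus Y_0$ is algebraically independent over $\overline{\mathbb Q}(x,Y_0)$.

Fix $j$. As $t<k$, the coordinates of $y^{(j)}$ are independent. So they are related to distinct elements $w_1,\dots,w_t\in Y$. Since $H$ is a circuit and $x^{(j)}$ is algebraic over $\overline{\mathbb Q}(x)$, each $w_i$ is algebraic over the field generated by $x$ and the other $w_{i'}$. Hence all $w_i$ lie in $Y_0$.

Consequently the tuple $(w_1,\dots,w_t)$ is the same for infinitely many $j$. For two such indices $j,j'$, the elements $y_i^{(j)}$ and $y_i^{(j')}$ are related. Their representing sequences have equal levels, so they merge.

We have found infinitely many generic points of $H$, any two of which have the same image under some iterate of $F$. Thus $\deg(F^n|_H)$ is unbounded. Theorem 3.3 and Lemma 2.2 prove Proposition 2.1 in this case. ∎

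## 5. A relative Fekete–Szegő theorem

The following is a fibred form of the classical principle that a compact set of capacity zero cannot contain infinitely many complete Galois orbits of bounded height.

**Proposition 5.1.** *Let $f\in K[X]$, where $K\subset\mathbb C$ is a number field, and let $e\ge1$, $t\ge0$. Let $(x_n,y_n)$ be a generic sequence of algebraic points in $\mathbb A^e\times\mathbb A^t$, with $h(x_n)$ bounded and $\hat h(y_n)\to0$. Let $E\subset\mathbb C^e\times\mathbb C^t$ be a compact set containing all their $K$-conjugates. Then the fibres $E_y\subset\mathbb C^e$ cannot be pluripolar for $\mu^t$-almost every $y$.*

*Proof.* Suppose they are, and fix $T>0$.

**A weight.** Let $\omega$ be the Fubini–Study form of mass one on $\mathbb P^e$. For smooth $\omega$-plurisubharmonic $u$, put
$$\mathcal E(u)=\frac1{e+1}\sum_{j=0}^e\int u\,(\omega+dd^cu)^j\wedge\omega^{e-j}.$$
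This functional is increasing and concave, and $\mathcal E(u+c)=\mathcal E(u)+c$.

Every pluripolar set lies in $\{u=-\infty\}$ for some $\omega$-plurisubharmonic $u$ of finite energy [BBGZ, §2]. Such a $u$ is the decreasing limit of smooth $\omega$-plurisubharmonic functions $u_j$ [BK]. Given a compact pluripolar set $Z$, take $\varphi=u_j/2-\mathcal E(u_j/2)$ with $j$ large. Then
$$\omega+dd^c\varphi>0,\qquad \mathcal E(\varphi)=0,\qquad \varphi<-T\ \text{ on }Z.$$

Choose a compact set $Y$ with $\mu^t(Y)\ge1/2$ over which the fibres of $E$ are pluripolar. Since $E$ is compact, a function $\varphi$ that works for $E_y$ also works for nearby fibres.

A partition of unity now gives a smooth function
$$\psi(x,y)=\sum_c\chi_c(y)\varphi_c(x)$$
on $\mathbb P^e\times(\mathbb P^1)^t$. Here $\chi_c\ge0$, and $\chi=\sum\chi_c$ is at most $1$ and equals $1$ on $Y$. The form $\omega+dd^c\psi$ is positive on the fibres, and
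$$\mathcal E(\psi(\cdot,y))\ge0\ \text{ for all }y,\qquad \psi\le-T\chi\ \text{ on }E.$$

Let $\nu_n$ be the uniform measure on the $K$-conjugates of $(x_n,y_n)$. By equidistribution of small points [Yu], its projection to the base tends to $\mu^t$. Hence
$$\limsup_n\int\psi\,d\nu_n\le-T/2.\tag{4}$$

**A height inequality.** Normalize heights and arithmetic intersection numbers by $[K:\mathbb Q]$. Let $\bar M_0$ be $\mathcal O_{\mathbb P^e}(1)$ with its standard model and Fubini–Study metrics. Multiplying its metric by $\exp(-\psi)$ at the place given by $K\subset\mathbb C$ defines a bundle $\bar M_\psi$ on the product. Then
$$h_{\bar M_\psi}(x_n,y_n)=h_{\bar M_0}(x_n)+\kappa\int\psi\,d\nu_n,$$
where $\kappa>0$ is the weight of that place.

On $(\mathbb P^1)^t$, let $\bar L$ be $\mathcal O(1,\dots,1)$ with the canonical metrics of $f$. Let $\bar N$ be the same bundle with its standard model and Fubini–Study metrics. For a large integer $A$, the bundle $\bar M=\bar M_\psi+A\bar N$ is ample and semipositive.

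Zhang's inequality [Zh] bounds the height of a generic sequence from below. Since $h_{\bar L}(y_n)\to0$, it gives for every integer $\lambda>0$
$$\liminf_n h_{\bar M}(x_n,y_n)\ge\frac{(\bar M+\lambda\bar L)^{e+t+1}}{(e+t+1)(M+\lambda L)^{e+t}}.$$
On the base, $\bar L^{t+1}=0$. By the projection formula, all terms with more than $t$ factors $\bar L$ vanish. As $\lambda\to\infty$, the right side therefore tends to
$$\frac{\bar M^{e+1}\bar L^t}{(e+1)\,t!}
=c_0+\kappa\int\mathcal E(\psi(\cdot,y))\,d\mu^t(y)+A\,\frac{\bar N\bar L^t}{t!}.$$
Here $c_0=\bar M_0^{e+1}\bar L^t/((e+1)t!)$ is independent of $T$.

Equidistribution at the finitely many places where the metrics of $\bar N$ and $\bar L$ differ gives $h_{\bar N}(y_n)\to\bar N\bar L^t/t!$. So the terms containing $A$ cancel, and $\liminf h_{\bar M_\psi}(x_n,y_n)\ge c_0$. By (4),
$$\liminf_n h_{\bar M_0}(x_n)\ge c_0+\kappa T/2.$$
Since $T$ is arbitrary, this contradicts the boundedness of $h(x_n)$. ∎

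## 6. Archimedean escape with levels bounded above

After passing to a subsequence and applying iterates, all coordinates of all $x_n$ have the same large level. Their conjugates then lie on one curve $\Lambda=\Lambda_r$ to which (Sch) applies. For large $n$, all conjugates of $\beta_n$ lie in the compact set
$$H(\mathbb C)\cap\big(\Lambda^s\times\{G\le r\}^t\big).$$
Let $E\subset\Lambda^{s-1}\times\mathbb C^t$ be its projection forgetting $x_1$. The projected sequence is generic in $\mathbb A^{k-1}$.

For $z\in\mathbb C^{k-2}$, let $H_z=\{P(X_1,X_2,z)=0\}$. For $z$ outside a proper Zariski closed set, $H_z$ is a curve without fibral components. Indeed, the coefficients of $P$ as a polynomial in $X_1$ have no common factor. So their common zeros in $\mathbb A^{k-1}$ have dimension at most $k-3$. The same holds for $X_2$.

**Case $s\ge2$.** If $k=2$, then $H$ is a rotation curve by (Sch), and Lemma 2.2 finishes the proof.

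Suppose $k\ge3$. For each rotation curve $C$, the condition $C\subset H_z$ defines a proper Zariski closed set of $z$, since $H\ne C\times\mathbb A^{k-2}$. By (Sch), $H_z\cap\Lambda^2$ is therefore finite for all $z$ outside a countable union of hypersurfaces.

Hypersurfaces have measure zero for products of non-atomic measures. By Fubini's theorem, for $\mu^t$-almost every $y$, the set $E_y$ has Lebesgue measure zero in $\Lambda^{s-1}$.

The set $E_y$ is compact and subanalytic. So for these $y$ it is a finite union of real-analytic manifolds of dimension less than $s-1$. Each such manifold lies locally in the image of a holomorphic map from a polydisc of dimension less than $s-1$. Hence $E_y$ is pluripolar in $\mathbb C^{s-1}$. This contradicts Proposition 5.1.

**Case $s=1$.** By equidistribution, $\mathcal J^t\subset E$. Choose $z\in\mathcal J^{t-1}$ such that $H_z$ is a curve without fibral components. For every $y\in\mathcal J$ there is $x\in\Lambda$ with $(x,y)\in H_z$.

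Fix $j\ge1$ and consider
$$\{(x,y,x'):(x,y)\in H_z,\ (x',f^j(y))\in H_z\}.$$
Each coordinate is finite-to-one on this set. Since $f(\mathcal J)=\mathcal J$, it contains an irreducible curve $Z$ having infinitely many points with $x,x'\in\Lambda$.

By (Sch), the projection of $Z$ to $(x,x')$ is a rotation curve. So $\deg x=\deg x'$ on $Z$. With $D=\deg P$, we obtain
$$d^j\deg y\le D\deg x'=D\deg x\le D^2\deg y.$$
This is impossible for large $j$. ∎

## 7. Archimedean escape with levels tending to infinity

We need a bounded-degree form of the cancellation theorem of Bell, Matsuzawa and Satriano [BMS].

**Lemma 7.1.** *For each $D$ there is $j$ such that $f^j(\gamma)=f^j(\gamma')$ whenever $\gamma,\gamma'\in\mathcal G$ have equal level and degree at most $D$ over $K$.*

*Proof.* Choose a finite place at which $f$ and $\alpha$ are integral. All the points in question lie in the ring of integers of one finite extension of $\mathbb Q_p$. Choose an iterate $g$ of $f$ that is idempotent on its residue field. Since $\gamma,\gamma'$ merge, $g(\gamma)$ and $g(\gamma')$ lie in the same $g$-invariant residue class.

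If $g'$ is a unit on that class, then $g$ is injective there, and $g(\gamma)=g(\gamma')$.

Otherwise $g$ is a strict contraction of the class. After boundedly many steps, both points lie in a prescribed small disc around its fixed point. There $g$ is either injective or, over a fixed finite extension, conjugate to $z\mapsto z^e$ by Böttcher's theorem. That extension contains finitely many roots of unity. So in both cases the merging time is bounded. ∎

After applying iterates, all coordinates of $\beta_n$ have the same level $\ell_n\to\infty$. Put $a_n=f^{\ell_n}(\alpha)$. Both $a_n$ and its complex conjugate lie in $K$. They define elements $a,\bar a\in\Omega$. Let $b\in\{1,2\}$ be the transcendence degree of $B=K(a,\bar a)$ over $K$.

**Claim.** *Let $\beta_1,\dots,\beta_m$ be coordinates of $\beta$ that are minimally algebraically dependent over $B$. Then either $m=1$ and $\beta_1$ merges with $a$, or $m=2$ and $\beta_1,\beta_2$ merge.*

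The Claim proves Proposition 2.1 in this case. Indeed, suppose no two coordinates of $\beta$ merge. Then by the Claim one of them merges with $a$. Since $H$ is a circuit, the others are dependent over $B$. So a second coordinate merges with $a$, a contradiction.

*Proof of the Claim.* If $m=1$, then $\beta_{n,1}$ has bounded degree over $K$ for almost all $n$, and Lemma 7.1 applies. Assume $m\ge2$.

Let $\mathcal R$ be the ring of complex-convergent power series over $K$ in $u_0,\dots,u_m,v_0,\dots,v_m$. It is a regular local ring of dimension $2m+2$ [Na, §45]. Write $\mathfrak m$ for its maximal ideal.

Let $Z_n$ be the set of points
$$u=(1/a_n,1/\gamma_1,\dots,1/\gamma_m),\qquad v=\bar u,$$
where $\gamma$ runs over the $K$-conjugates of $(\beta_{n,1},\dots,\beta_{n,m})$. These points have size $O(1/|a_n|)$. Let $\mathfrak a\subset\mathcal R$ be the ideal of series that vanish on $Z_n$ for almost all $n$.

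**Step 1: $\dim\mathcal R/\mathfrak a\ge w:=b+m-1$.** This is an auxiliary polynomial argument of Runge–Mahler type. Suppose the inequality fails. Then
$$\dim_K\mathcal R/(\mathfrak a+\mathfrak m^T)=O(T^{w-1}).$$
Choose $w$ algebraically independent elements among $1/a,1/\bar a,1/\beta_1,\dots,1/\beta_m$. Given $A\in\mathbb N$, counting dimensions yields an integer $M\geq 1$ and a nonzero polynomial $Q\in\mathfrak a+\mathfrak m^{AM}$, of degree at most $M$ in the corresponding variables.

Its values $q_n$ are nonzero for almost all $n$. For almost all $n$, every $K$-conjugate of $q_n$ is $O(|a_n|^{-AM})$. Thus
$$h(q_n)\ge\frac{AM}{[K:\mathbb Q]}\log|a_n|-O(1).$$
On the other hand, the heights of $a_n,\bar a_n,\beta_{n,i}$ are $O(d^{\ell_n})=O(\log|a_n|)$. So $h(q_n)\le cM\log|a_n|+O(1)$, with $c$ independent of $A$ and $M$. For large $A$ this is a contradiction.

**Step 2: equations.** Put $\phi(u)=1/\Phi(1/u)$. A bar on a series denotes conjugation of its coefficients. Let $\mathfrak b\subset\mathfrak a$ be generated by the following $2m+2-w$ elements:

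* the series $\phi(u_i)\bar\phi(v_i)-\phi(u_0)\bar\phi(v_0)$ for $1\le i\le m$;
* a polynomial $R(u_0,v_0,u_1,\dots,u_m)$ over $K$ giving the irreducible relation over $B$ among the $1/\beta_i$;
* if $b=1$, the irreducible relation $R_0(u_0,v_0)$ between $1/a$ and $1/\bar a$.

For almost all $n$, the derivatives $\partial R/\partial u_i$ ($i\geq1$) vanish nowhere on $Z_n$. The same holds for $\partial R_0/\partial v_0$ when $b=1$. Consider the Jacobian minor of the generators with respect to $v_1,\dots,v_m,u_m$, and also $v_0$ if $b=1$. It is triangular, and vanishes nowhere on $Z_n$ for almost all $n$. So it is a non-zero-divisor modulo $\mathfrak a$.

By Step 1, $\mathfrak a$ has a minimal prime $\mathfrak p$ of height at most $2m+2-w$. The minor does not lie in $\mathfrak p$. So the generators of $\mathfrak b$ are linearly independent in the cotangent space of the regular local ring $\mathcal R_{\mathfrak p}$. Therefore $\mathfrak b\mathcal R_{\mathfrak p}=\mathfrak p\mathcal R_{\mathfrak p}$.

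The conjugate equation $R^*=\bar R(v_0,u_0,v_1,\dots,v_m)$ belongs to $\mathfrak a$. Hence $gR^*\in\mathfrak b$ for some $g\notin\mathfrak p$. For almost all $n$, the series $g$ is nonzero at some point of $Z_n$. Near that point, $R^*$ vanishes on the zero set of $\mathfrak b$.

**Step 3: reflection.** Fix such an $n$, and let $\gamma$ be the corresponding conjugate. Let $\Lambda$ be the equipotential through $a_n$. The reflection $\iota$ in $\Lambda$ is defined by
$$\Phi(x)\,\overline{\Phi(\iota x)}=|\Phi(a_n)|^2.$$
Set $u_0=1/a_n$ and $v_0=1/\bar a_n$. Step 2 says that the germ at $\gamma$ of
$$H_n=\{x:R(1/a_n,1/\bar a_n,1/x_1,\dots,1/x_m)=0\}$$
is invariant under $(\iota,\dots,\iota)$.

Write this germ as $x_1=\eta(x_2,\dots,x_m)$. All partial derivatives of $\eta$ are nonzero. Invariance gives $\eta\in\Lambda$ whenever $x_2,\dots,x_m\in\Lambda$. By (Sch), for all nearby $x_3,\dots,x_m\in\Lambda$, the graph of $\eta(\cdot,x_3,\dots,x_m)$ lies on a rotation curve.

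The rotation curves have only countably many points with second coordinate $\gamma_2$. If $m\ge3$, varying $x_3$ in $\Lambda$ produces uncountably many. Hence $m=2$, and $\gamma$ lies on a rotation curve $C_\theta$ contained in the closure of $H_n$.

That closure has an equation over $K$ of degree bounded independently of $n$. Since $T_\theta=\theta X+O(1)$, the top homogeneous part of this equation vanishes at $(1,\theta)$. So the root of unity $\theta$ has bounded degree over $K$, and only finitely many curves $C_\theta$ occur.

By Lemma 2.2, $f^j(\gamma_1)=f^j(\gamma_2)$ for some $j$ independent of $n$. Conjugating back, $\beta_1$ and $\beta_2$ merge. ∎

This completes the proof of Proposition 2.1, and so of Theorem C, when $f$ and $\alpha$ are algebraic. In that case $H$ is automatically defined over $\overline{\mathbb Q}$, since it has a dense set of algebraic points.

## 8. Transcendental data

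Suppose now that $\alpha$ or one of the coefficients $c_i$ of the normalized polynomial $f$ is transcendental. We prove Proposition 2.1 for arbitrary $\Sigma$.

Let $W=f^{-1}(f(\operatorname{Crit}f))$. Choose a finitely generated $\overline{\mathbb Q}$-algebra $A\subset\mathbb C$ containing $\alpha$, $W$, and the coefficients of $f$ and $P$. Fix a $p$-adic absolute value on $\overline{\mathbb Q}$, and give $S=(\operatorname{Spec}A)(\overline{\mathbb Q})$ the resulting topology. Proper Zariski closed subsets are nowhere dense in $S$. A subscript $\sigma$ denotes specialization at $\sigma\in S$.

**Step 1: $\alpha_\sigma$ escapes on a nonempty open set $U\subset S$.** View $\operatorname{Frac}A$ as a function field in one variable, over a subfield over which $\alpha$ or some $c_i$ is transcendental. By Benedetto [Be], a non-preperiodic point of a non-isotrivial polynomial over such a field has positive canonical height. If $f$ is isotrivial, our normalization makes its coefficients constant, and then $\alpha$ has a pole.

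In either case $\alpha$ escapes at a place of this function field. So for some iterate $\gamma=f^n(\alpha)$, the elements $1/\gamma$ and $c_i/\gamma$ vanish at that place. They therefore have a common zero on $\operatorname{Spec}\overline{\mathbb Q}[1/\gamma,c_i/\gamma]$.

The image of $\operatorname{Spec}A[1/\gamma]$ in this variety contains a dense Zariski open set. So it contains points $p$-adically close to that common zero. We may thus take
$$U=\{\sigma:|\gamma_\sigma|>\max(1,\max_i|c_{i,\sigma}|)\}.$$

**Step 2: avoiding new critical relations.** Let $c\notin\mathcal G$ be a critical point of $f$. We show that the set of $\sigma\in U$ for which $c_\sigma$ is related to $\alpha_\sigma$ is nowhere dense.

Let $\sigma_0$ be in this set. Choose $x=f^a(c)$ and $x'=f^b(\alpha)$ that agree at $\sigma_0$ and are very large there. For nearby $\sigma$, omitting subscripts, we have
$$|d|\,|x|>\max(1,\max_i|c_i|),\qquad |x'/x-1|<|d|.$$
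Taylor expansion gives
$$|f(x)|=|f(x')|=|x|^d,\qquad |f(x')/f(x)-1|=|d|\,|x'/x-1|.$$
These conditions persist under iteration. So near $\sigma_0$, the points $x_\sigma,x'_\sigma$ are related only if they are equal. Since $x\ne x'$ in $A$, this is a nowhere dense condition.

We can therefore choose $\sigma\in U$ such that:

* $f_\sigma$ is non-exceptional (there are finitely many normalized exceptional polynomials of degree $d$);
* $P_\sigma\ne0$, and $\sigma$ is injective on $W$;
* no critical point outside $\mathcal G$ specializes into the grand orbit $\mathcal G_\sigma$ of $\alpha_\sigma$.

Extend $\sigma$ to the integral closure of $A$ in $\mathbb C$. This gives a level-preserving map $\mathcal G\to\mathcal G_\sigma$.

**Step 3: this map is injective.** Call two distinct points of $\mathcal G$ with the same specialization a *collision*. They have equal level, so they merge.

Consider their last distinct iterates. The divided difference $(f(X)-f(Y))/(X-Y)$ vanishes on them. So their common specialization is $c_\sigma$ for a critical point $c$ of $f$, and $c\in\mathcal G$ by the choice of $\sigma$. Hence the levels of collisions are bounded above.

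Take a collision $(\gamma,\gamma')$ of maximal level. Then $f(\gamma)=f(\gamma')$, and $\gamma_\sigma=c_\sigma$ for a critical point $c\in\mathcal G$. Maximality also forces $f(\gamma)=f(c)$. So $\gamma,\gamma'\in W$, contradicting the choice of $\sigma$.

**Conclusion.** Since $\alpha_\sigma$ escapes at a finite place, §4 gives the conclusion of Theorem C for all subsets of $\mathcal G_\sigma^k$. Therefore $\{P_\sigma=0\}\cap\mathcal G_\sigma^k$ lies in finitely many hypersurfaces
$$f_\sigma^a(x_i)=f_\sigma^b(x_j),\qquad 0\le i<j\le k,\quad x_0=\alpha_\sigma.$$
By injectivity, $\Sigma$ lies in the corresponding hypersurfaces for $(f,\alpha)$. So $H$ lies in one of them. No coordinate is constant on $H$, so $i\ge1$. This proves Proposition 2.1, and with it Theorems A, B and C. ∎
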